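# First-order symmetry breaking and unstable vortices in a tri-core nonlinear fractional waveguide

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a triangular set of three linearly coupled waveguides with cubic self-focusing and fractional dispersion of Lévy index $1<\alpha\le2$. Earlier simulations suggested that its solitons break the inter-core symmetry through a supercritical bifurcation, and that its vortex solitons have a stability area. We treat both questions analytically, without approximations. For every $\alpha$, the ground state undergoes exactly one symmetry-breaking transition, and it is of the first order: the energy share of one core jumps from $1/3$ to more than $1/2$. The transition point is enclosed in explicit bounds that are asymptotically exact as $\alpha\to1$. The symmetric soliton loses stability at a different point, through a transcritical bifurcation. Stable symmetric and asymmetric solitons coexist between the two points. Vortex solitons are proved to be linearly unstable at weak coupling for every $\alpha$, at strong coupling outside a set of parameters of zero area, and at every coupling strength for $\alpha=2$.

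## I. INTRODUCTION

Linearly coupled nonlinear Schrödinger (NLS) equations describe pulses in multi-core optical fibers. In these systems self-focusing competes with tunneling, which leads to spontaneous symmetry breaking (SSB) of solitons. For two cores, the bifurcation point is known exactly [1], and the asymmetric solitons are well approximated variationally [2]; see the review [3]. Bifurcations of solitons have also been studied in tri-core fibers [4] and gratings [5].

Fractional NLS (FNLS) equations originate in the quantum mechanics of Lévy flights [6]. Their linear part can be emulated in optics [7], and fractional group-velocity dispersion has been realized experimentally [8]. For the fractional dual-core coupler, numerical and variational results indicate a subcritical bifurcation [9].

The fractional tri-core system was introduced by dos Santos, Cardoso, Strunin and Malomed [10]. From simulations, they charted symmetric and asymmetric ground states (GSs), classified the SSB transition as supercritical, and reported a stability area for vortex solitons. They also observed coexisting stable states, and SSB thresholds that depend on the input.

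Two other lines of work are close to ours. For the non-fractional NLS equation on the product of a Euclidean space with a compact manifold [11] or metric graph [12], GSs are known to be transversely uniform below a critical norm. Further, at $\alpha=2$ the vortex problem turns out to coincide with the transverse stability problem for a line soliton of the hyperbolic NLS equation. That problem was analyzed for small wavenumbers in Ref. [13], numerically and near its bifurcation points in Ref. [14], and for large wavenumbers in Ref. [15]. We know of no earlier proof of instability that covers all wavenumbers.

Here we prove that the SSB transition in the tri-core system is discontinuous for every Lévy index (LI) in $(1,2]$, and we locate it. The model is formulated in Section II. The GS transition and the bifurcation of the symmetric soliton are treated in Section III, and vortex solitons in Section IV. Section V summarizes the results and lists what remains open.

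## II. THE MODEL

### A. The coupled FNLS equations

The amplitudes $U_j(t,z)$, $j=1,2,3$, obey [10]

$$i\partial_zU_j=DU_j-|U_j|^2U_j-\lambda\sum_{l\ne j}U_l,\qquad D=\tfrac12(-\partial_t^2)^{\alpha/2},\tag{1}$$

with $\lambda>0$ and $1<\alpha\le2$. Norms and scalar products refer to $L^2(\mathbb R)$. The system conserves the energy $E=\sum_jE_j$, where $E_j=\|U_j\|^2$, and the Hamiltonian $H$. We use the combination

$$K=H+2\lambda E=\sum_jh[U_j]+\lambda C[U],\tag{2}$$

$$h[u]=\langle u,Du\rangle-\tfrac12\int|u|^4dt,\qquad C[U]=\sum_{j<l}\|U_j-U_l\|^2 .$$

Real solitons $U_j=e^{ikz}u_j(t)$ satisfy

$$(D+k+\lambda)u_j=u_j^3+\lambda S,\qquad S=u_1+u_2+u_3.\tag{3}$$

Their asymmetry is measured by $\Theta_{j,l}=(E_j-E_l)/(E_j+E_l)$. A GS is a minimizer of $K$ at fixed $E$.

The Sobolev space $H^{\alpha/2}$ is an algebra, and $K$ and $E$ control its norm through the Gagliardo–Nirenberg inequality
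$$\int|u|^4dt\le{\rm const}\,\langle u,Du\rangle^{1/\alpha}\|u\|^{4-2/\alpha}.$$
Solutions of Eq. (1) are therefore global. *Stable* means orbitally stable in this space, modulo translations and a common phase. *Linearly unstable* means that the linearized equations have a square-integrable mode growing exponentially in $z$.

### B. Single-component solitons and scaling

We rely on the following results of Refs. [16,17], which are classical for $\alpha=2$. For a solution of $DQ+Q=Q^3$, define

$$L_+=D+1-3Q^2,\qquad L_-=D+1-Q^2.\tag{4}$$

Up to translations, there is exactly one positive localized solution for which $L_+$ has a single negative eigenvalue. It is even and smooth, and $\ker L_+$ is spanned by $Q'$. Up to symmetries, it is the only optimizer of the Gagliardo–Nirenberg inequality.

For $c>0$, the kernel of $(D+c)^{-1}$ is positive. Consequently, the lowest eigenvalue of $D$ plus a localized potential is simple and has a positive eigenfunction. In particular, $L_-\ge0$, with kernel spanned by $Q$.

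The solitons $Q_\omega=\omega^{1/2}Q(\omega^{1/\alpha}t)$ are, up to translations and phases, the only minimizers of $h$ at fixed energy. Hence $L_+\ge0$ on functions orthogonal to $Q$. Scaling and the relation $dh/dE=-\omega$ give

$$\omega=k_0\|Q_\omega\|^{2p},\qquad \min_{\|u\|^2=E}h=-\frac{k_0E^{p+1}}{p+1},\qquad p=\frac{\alpha}{\alpha-1}\ge2,\tag{5}$$

where $k_0=\|Q\|^{-2p}$.

Let $-\mu$ be the negative eigenvalue of $L_+$, and $\phi>0$ its normalized, even eigenfunction. Then

$$\mu\le2p.\tag{6}$$

Indeed, $\psi=\partial_\omega Q_\omega|_{\omega=1}$ satisfies $L_+\psi=-Q$ and $\langle\psi,Q\rangle=\|Q\|^2/(2p)$, so that
$$-\frac{\|Q\|^2}{2p}=\langle\psi,L_+\psi\rangle\ge-\mu\langle\phi,\psi\rangle^2=-\frac{\langle\phi,Q\rangle^2}{\mu}\ge-\frac{\|Q\|^2}{\mu}.$$
For $\alpha=2$ one has $k_0=1/8$ and $\mu=3$.

The same scaling shows that $\lambda$ and $E$ enter the tri-core problem only through

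$$g=\frac{\lambda}{k_0E^p}.\tag{7}$$

The *symmetric soliton* is $u_1=u_2=u_3=Q_\omega$, with $\omega=k-2\lambda=k_0(E/3)^p$.

### C. An instability criterion

Linearization about a real soliton gives a problem of the form $M_-M_+v=-\gamma^2v$ for the growth rate $\gamma$. We need the following version of a standard criterion [18].

**Lemma 1.** *Let $M_-\ge0$ be self-adjoint, with zero at most an isolated eigenvalue. Let $M_+=M_--2B^2$, where $B$ is bounded and self-adjoint and $B(M_-+1)^{-1/2}$ is compact. If $\langle v,M_+v\rangle<0$ for some $v\perp\ker M_-$, there is a mode with $\gamma>0$.*

*Proof.* The operator $T(\gamma)=2BM_-(M_-^2+\gamma^2)^{-1}B$ is compact, nonnegative and continuous in $\gamma>0$. Its norm vanishes as $\gamma\to\infty$, while
$$\lim_{\gamma\to0}\|T(\gamma)\|=\sup_{v\perp\ker M_-}\frac{2\|Bv\|^2}{\langle v,M_-v\rangle}>1 .$$
Hence $T(\gamma)w=w$ for some $\gamma>0$ and $w\neq0$. The function $v=M_-(M_-^2+\gamma^2)^{-1}Bw$ satisfies $2Bv=w$ and $M_-M_+v=-\gamma^2v$. ∎

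## III. SYMMETRY BREAKING IN GROUND-STATE SOLITONS

**Theorem 1.** *For every $1<\alpha\le2$, GSs exist for all $\lambda,E>0$ and form a stable set. There is a number $g_*(\alpha)$ with the following properties.*

*(a) For $g>g_*$, the symmetric soliton is the only GS. For $g<g_*$, every GS is asymmetric. At $g=g_*$, both kinds are GSs.*

*(b) Up to a common phase and a permutation of the cores, every asymmetric GS has $u_1(t)>u_2(t)=u_3(t)>0$ for all $t$. Moreover, $E_1>E/2$, that is, $\Theta_{1,2}>1/3$.*

*(c) The transition point obeys*

$$g_0<g_*\le\tfrac32g_0,\qquad g_0=\frac{1-3^{-p}}{2(p+1)}.\tag{8}$$

*As $\alpha\to1$, one has $g_*/g_0\to1$, and $\Theta_{1,2}\to1$ uniformly over all asymmetric GSs.*

Thus the whole GS phase diagram in the $(\lambda,E)$ plane consists of two regions separated by the curve $\lambda=g_*k_0E^p$. Weakly asymmetric GSs do not exist. The proof occupies Sections III A and III B.

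### A. Existence and structure of the GSs

Fix $\lambda$, and let $I(E)=\inf K<0$. Minimizing sequences are bounded in $H^{\alpha/2}$. The quantity $P=\sum_j\int|U_j|^4dt$ satisfies $P\ge-2K$, so these sequences cannot spread out to zero. For $\tau>1$,
$$K[\sqrt\tau\,U]=\tau K[U]-\tfrac12\tau(\tau-1)P\le\tau^2K[U].$$
Hence $I(\tau E)\le\tau^2I(E)<\tau I(E)$, so $I$ is strictly subadditive and splitting is excluded too. By concentration-compactness [19], every minimizing sequence has a convergent subsequence after translations. This gives the existence of GSs and the stability of their set [20].

For $\alpha<2$, the form $\langle u,Du\rangle$ is a positive multiple of
$$\iint\frac{|u(t)-u(t')|^2}{|t-t'|^{1+\alpha}}\,dt\,dt'.$$
The dispersive part of $K$ therefore cannot increase when the triple $(U_1,U_2,U_3)$ is composed with a map that does not increase distances. The same holds for $\alpha=2$.

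First apply the map $U_j\mapsto u_j=|U_j|$ to a GS. The result is again a GS, so it solves Eq. (3), with $(k-2\lambda)E=P/2-K>0$. Positivity of $(D+k+\lambda)^{-1}$ gives $u_j>0$ everywhere. Since neither the dispersive term nor $C$ has decreased, the original GS had a single constant phase.

Next, sort the triple at each $t$ so that $u_1\ge u_2\ge u_3$. Sorting does not increase distances, and it preserves $E$, $P$ and $C$. The sorted triple is thus a GS as well. Its differences $w_{jl}=u_j-u_l\ge0$, $j<l$, obey

$$(D+k+\lambda)w_{jl}=W_{jl}w_{jl},\qquad W_{jl}=u_j^2+u_ju_l+u_l^2.\tag{9}$$

Each of them is therefore either identically zero or positive everywhere.

Suppose that $w_{23}>0$. If also $w_{12}>0$, Eq. (9) gives $\int(W_{12}-W_{23})w_{12}w_{23}\,dt=0$. This is impossible, because $W_{12}-W_{23}=(u_1-u_3)S>0$.

If instead $u_1=u_2$, consider the perturbation $(w_{23},-w_{23},0)$, which is orthogonal to $u$. The second variation of $H+kE$ along it is a positive multiple of

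$$\langle w_{23},(D+k+\lambda-3u_1^2)w_{23}\rangle=\int(W_{23}-3u_1^2)w_{23}^2\,dt<0,\tag{10}$$

which contradicts minimality.

Hence $u_2=u_3$, and either all three components coincide or $u_1>u_2$ everywhere. By continuity, the unsorted GS differs from the sorted one by a fixed permutation. This proves the first part of (b).

The same calculation shows that *every soliton with $u_1=u_2>u_3>0$ and $k>2\lambda$ is linearly unstable*. Perturbations $(v,-v,0)$ decouple, with $M_-=D+k+\lambda-u_1^2$ and $B=u_1$. Pairing $M_-u_1=\lambda S>0$ with the lowest eigenfunction, if there is one, shows that $M_-$ is positive definite. Lemma 1 then applies by Eq. (10). This accounts for the instability of the states with two strong cores that was observed in Ref. [10].

### B. The location and order of the transition

Measure the gain in $K$ relative to the symmetric soliton of the same energy by
$$\Gamma_g[U]=\frac{K_{\rm sym}-K[U]}{k_0E^{p+1}}=\Gamma_0[U]-g\,\frac{C[U]}{E},\qquad K_{\rm sym}=-\frac{3^{-p}k_0E^{p+1}}{p+1}.$$
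GSs maximize $\Gamma_g$. Define

$$g_*=\sup_{C[U]>0}\frac{E\,\Gamma_0[U]}{C[U]},\tag{11}$$

which depends only on $\alpha$, by scaling.

If $C[U]=0$, then $\Gamma_g\le0$, with equality only for the symmetric soliton. For $g>g_*$, all states with $C>0$ have $\Gamma_g<0$. For $g<g_*$, some state has $\Gamma_g>0$. This proves the first two statements in (a).

By Section III A, the energy shares $x_j=E_j/E$ of an asymmetric GS have the form
$$x_1=\frac{1+2\delta}{3},\qquad x_2=x_3=\frac{1-\delta}{3}.$$
For $0<\delta\le1$, introduce
$$c(\delta)=2(\sqrt{x_1}-\sqrt{x_2})^2,\qquad \beta(\delta)=x_1^2+2x_2^2,\qquad N(\delta)=x_1^{p+1}+2x_2^{p+1}-3^{-p},$$

$$r(\delta)=\frac{\beta^p-3^{-p}}{(p+1)c(\delta)},\qquad R(\delta)=\frac{N(\delta)}{(p+1)c(\delta)}.\tag{12}$$

Apply Eq. (5) in each core, and use $\|U_j-U_l\|\ge|\sqrt{E_j}-\sqrt{E_l}|$. It follows that every state with these shares has $\Gamma_g\le[R(\delta)-g]c(\delta)$.

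In the opposite direction, take a trial state whose components have equal shapes, as in Ref. [2]: $U_j=\sqrt{x_j/\beta}\,Q_\omega$, with $\|Q_\omega\|^2=\beta E$. It has $\sum_jh[U_j]=h[Q_\omega]/\beta$, and hence $\Gamma_g=[r(\delta)-g]c(\delta)$.

An asymmetric GS must do at least as well as the symmetric soliton and every trial state. Its parameter $\delta$ therefore satisfies
$$[R(\delta)-g]c(\delta)\ge\max\{0,\ [r(\delta')-g]c(\delta')\}$$
for all $\delta'$. Since $c$ is increasing, this implies

$$R(\delta)\ge g,\qquad R(\delta)\ge r(\delta')\quad\text{for all }\delta'\ge\delta.\tag{13}$$

The first inequality, applied to each $g<g_*$, and the trial states give

$$\sup_\delta r(\delta)\le g_*\le\sup_\delta R(\delta).\tag{14}$$

To evaluate these bounds, write

$$R(\delta)=\frac{N(\delta)}{\delta^2}\,\frac{(\sqrt{x_1}+\sqrt{x_2})^2}{2(p+1)}.\tag{15}$$

We have $N(0)=N'(0)=0$ and
$$N'''=\tfrac{1}{27}p(p^2-1)\left(8x_1^{p-2}-2x_2^{p-2}\right)>0.$$
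Thus $N/\delta^2$ increases, up to the value $1-3^{-p}$ at $\delta=1$. The factor $(\sqrt{x_1}+\sqrt{x_2})^2$ increases to $3/2$ at $\delta=1/2$, and then decreases to $1$. Hence $R\le3g_0/2$, and $R$ increases on $(0,1/2]$.

Also, $r(1)=g_0$. Near $\delta=1$ the numerator of $r$ is smooth, whereas $c=2-4\sqrt{(1-\delta)/3}+O(1-\delta)$. So $r>g_0$ slightly below $\delta=1$, and Eq. (8) follows.

We now show that $R(1/4)<r(8/9)$ for all $p\ge2$. After multiplication by $2^p(p+1)$, this reads

$$\frac{n(p)}{3/2-\sqrt2}<\frac{27}{32}\,m(p),\tag{16}$$

$$n=\frac12+2^{-p-1}-\Big(\frac23\Big)^p,\qquad m=\Big(\frac{418}{243}\Big)^p-\Big(\frac23\Big)^p.$$

At $p=2$, the left side is below $2.11$ and the right side is above $2.12$. For $p\ge2$, the function $n$ is increasing and concave, because $2^{-p-1}\ln^2 2<(2/3)^p\ln^2(3/2)$. Therefore
$$n'/n\le n'(2)/n(2)<0.52,\qquad m'/m>\ln(418/243)>0.54,$$
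and Eq. (16) holds for all $p\ge2$.

If an asymmetric GS had $\delta\le1/4$, we would get $R(\delta)\le R(1/4)<r(8/9)$, contrary to Eq. (13). Thus $\delta>1/4$, which means $E_1>E/2$. This completes (b).

At $g=g_*$ the maximum of $\Gamma_g$ is zero, so the symmetric soliton is a GS. Asymmetric GSs with $g\uparrow g_*$ form a minimizing sequence for the problem at $g_*$, since $C\le3E$. A subsequence converges, after translations, to a GS with $E_1\ge E/2$. This completes (a).

Finally, let $p\to\infty$, and fix $\delta_0\in(1/2,1)$. Since $N(\delta_0)\to0$, Eq. (15) shows that $R/g_0\to0$ uniformly on $(0,\delta_0]$. But Eq. (13) requires $R(\delta)\ge r(1)=g_0$, so all asymmetric GSs have $\delta>\delta_0$ when $p$ is large. On $[\delta_0,1]$, the ratio $R/g_0$ is at most $(\sqrt{x_1}+\sqrt{x_2})^2$ evaluated at $\delta_0$. Letting $\delta_0\to1$ completes (c). ∎

### C. The bifurcation point and the coexistence region

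**Theorem 2.** *The symmetric soliton is stable for $g>g_b$ and linearly unstable for $g<g_b$, where*

$$g_b=3^{-p-1}\mu,\qquad \frac{g_*}{g_b}>\frac{3(3^p-1)}{4p(p+1)}\ge1.\tag{17}$$

*The branch with $u_2=u_3$ that bifurcates at $g_b$ is transcritical. Near the bifurcation, it is linearly unstable on both sides. For $g_b<g\le g_*$, the stable symmetric soliton coexists with three stable sets of asymmetric GSs, one for each core.*

*Proof.* Rescale to $k-2\lambda=1$. As in the dual-core case [1], the linearization about the symmetric soliton separates. The operators are $L_\pm$ along $(1,1,1)$, and $L_\pm+3\lambda$ in the two orthogonal directions.

If $3\lambda<\mu$, Lemma 1 gives instability. If $3\lambda>\mu$, the transverse operators are positive definite. The second variation then has one negative direction, its kernel is generated by translation and phase rotation, and $dE/dk>0$. These conditions imply orbital stability [21]. In the present units $g=3^{-p}\lambda$, which gives the value of $g_b$.

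The bound on $g_*/g_b$ follows from Eqs. (6) and (8). The inequality $3(3^p-1)\ge4p(p+1)$ is an equality at $p=2$, and its left side grows faster for $p\geq2$.

Restrict Eq. (3) to real even functions with $u_2=u_3$. At $3\lambda=\mu$, the kernel of the linearization is spanned by $(2,-1,-1)\phi$, and its eigenvalue $3\lambda-\mu$ crosses zero transversally. The Crandall–Rabinowitz theorem [22] yields a branch
$$u=(1,1,1)Q+\varepsilon(2,-1,-1)\phi+O(\varepsilon^2).$$
Projecting Eq. (3) onto the kernel gives

$$3\lambda-\mu=3J\varepsilon+O(\varepsilon^2),\qquad J=\int Q\phi^3dt>0.\tag{18}$$

The energy changes only by $O(\varepsilon^2)$. Hence $g-g_b=3^{-p}J\varepsilon+O(\varepsilon^2)$, and the bifurcation is transcritical.

Along the branch, the zero eigenvalues of $M_+$ belonging to $(2,-1,-1)\phi$ and $(0,1,-1)\phi$ become $3\lambda-\mu\mp6J\varepsilon$ to first order. These equal $-3J\varepsilon$ and $9J\varepsilon$, so one is negative for either sign of $\varepsilon$. Together with the eigenvalue near $-\mu$, this makes two negative eigenvalues. Thus $M_+$ has a negative direction orthogonal to $u$.

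At $\varepsilon=0$, the lowest eigenvalue of $M_-$ is a simple, isolated zero. It stays at zero because $M_-u=0$. Lemma 1 now gives instability.

Lastly, the three sets of asymmetric GSs are separated from each other, and from the symmetric soliton, by Theorem 1(b). Each is therefore stable by itself. ∎

Unstable transcritical branches are generic for systems with the symmetry of a triangle [23]. The positivity of $J$ shows that this case occurs at every LI.

For $\alpha=2$, we have $g_b=1/9$ and $0.176<r(8/9)\le g_*\le2/9$. By Eq. (17), the ratio $g_*/g_b$ exceeds $13$ at $\alpha=1.2$, and $1000$ at $\alpha=1.1$. In the interval $g_b<g<g_*$, the symmetric soliton is a local minimizer but not a GS. This offers an explanation of the input-dependent thresholds in Table I of Ref. [10], because relaxation from a nearly symmetric input can end in the local minimum.

## IV. VORTEX SOLITONS

With $\varrho=e^{2\pi i/3}$, the vortex soliton is

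$$U_j=e^{ikz}\varrho^{\,j}Q_\omega(t),\qquad \omega=k+\lambda=k_0(E/3)^p.\tag{19}$$

The sign of $\lambda$ here follows from $\varrho+\varrho^{-1}=-1$. Stability depends only on $\alpha$ and on $s=3\lambda/(2\omega)$.

**Theorem 3.** *The vortex soliton is linearly unstable in the following cases.*

*(a) For every $1<\alpha\le2$, if $0<s<2/3$.*

*(b) For $\alpha=2$ and every $s>0$.*

*(c) At strong coupling, in the following sense. For each $\alpha_0\in(1,2)$, there are a number $s_1$ and a finite, possibly empty, set $Z$ such that, for every $\alpha\in[\alpha_0,2]\setminus Z$, instability holds for all $s\ge s_1$ except possibly isolated values.*

*(d) For every $\alpha$ sufficiently close to $2$ and all $s>0$, except possibly isolated values of $s$.*

### A. The linearized problem and weak coupling

Rescale to $\omega=1$, and substitute
$$U_j=e^{ikz}\varrho^{\,j}\left[Q+a\,\varrho^{-j}e^{-i\Omega z}+b^*\varrho^{\,j}e^{i\Omega^*z}\right]$$
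into Eq. (1). The terms with $a$ and $b$ have winding numbers $0$ and $-1$, on which the coupling acts as $-2\lambda$ and $+\lambda$. With $V=Q^2$ and $A=D+1-2V$, linearization gives

$$(A-2s-\Omega)a=Vb,\qquad (A+\Omega)b=Va.\tag{20}$$

Instability means an eigenvalue with ${\rm Im}\,\Omega>0$. In terms of $u=a+b$, $v=a-b$ and $\nu=\Omega+s$, the problem becomes

$$(L_+-s)u=\nu v,\qquad (L_--s)v=\nu u.\tag{21}$$

On odd functions $L_+\ge0$, so
$$L_-=\tfrac13L_++\tfrac23(D+1)\ge\tfrac23 .$$
Moreover, $\langle Q',(L_+-s)Q'\rangle<0$. Lemma 1, applied to $M_\pm=L_\pm-s$ on odd functions, proves (a). This mode is the counterpart of the snake instability of Ref. [13]. For $\alpha=2$ one has $L_-\ge1$ on odd functions, so the argument covers all $s<1$.

From now on, we consider only even functions.

### B. Strong coupling

For $s\ge1$, the continuous spectrum of Eq. (20) fills the real axis. We move it away by complex scaling [24]. Consider

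$$Q_\theta=(e^{-\alpha\theta}D+1)^{-1}Q_\theta^3\tag{22}$$

in the even part of $H^1$. The Fourier multiplier in this equation is holomorphic in $(\alpha,\theta)$, in operator norm, near each point with $1<\alpha\le2$ and $\theta=0$. The linearization at $Q$ is the identity minus a compact operator. It is invertible because $L_+$ has no even zero mode. The implicit function theorem thus gives a solution holomorphic in $(\alpha,\theta)$.

For $\theta=0$ and nearby real $\alpha\le2$, this solution is the soliton of Section II B. Indeed, it is a zero mode of its own $L_-$, whose only eigenvalue near zero is the lowest one, so it is positive. Its $L_+$ has a single negative eigenvalue, because translation invariance keeps the next one at zero. For real $\theta$, local uniqueness then gives $Q_\theta(t)=Q(e^\theta t)$.

Replace $V$ and $A$ in Eq. (20) by
$$V_\theta=Q_\theta^2,\qquad A_\theta=e^{-\alpha\theta}D+1-2V_\theta.$$
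Fix $\theta=i\vartheta$, with one small $\vartheta>0$ for all $\alpha\in[\alpha_0,2]$. The essential spectrum of this scaled problem consists of the rays
$$1-2s+e^{-i\alpha\vartheta}\mathbb R_+,\qquad -1-e^{-i\alpha\vartheta}\mathbb R_+.$$
For $s\ge1$, its spectrum in the closed first quadrant is therefore discrete.

Real shifts of $\theta$ act by unitary dilations. As a result, discrete eigenvalues do not depend on $\theta$ until the essential spectrum reaches them [24]. In particular, the scaled and original problems have the same eigenvalues with ${\rm Im}\,\Omega>0$ and ${\rm Re}\,\Omega\ge0$.

Let $e_0$ be the lowest eigenvalue of $A$. It is simple, and $e_0<-1$ because $\langle Q,AQ\rangle=-\int Q^4dt<-\|Q\|^2$. Put $y=2s+\Omega$, with $\Omega$ in a bounded set. The distance from $y$ to the spectrum of $e^{-\alpha\theta}D+1$ grows linearly with $s$, so $\|(A_\theta-y)^{-1}\|=O(1/s)$. Hence the operator
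$$A_\theta-V_\theta(A_\theta-y)^{-1}V_\theta$$
has a simple eigenvalue $e(y)=e_0+O(1/s)$, analytic in $y$ and $\alpha$. Eliminating $a$ shows that every solution of

$$\Omega=-e(2s+\Omega)\tag{23}$$

is an eigenvalue of the scaled problem.

By Cauchy's estimate, there is $s_1\ge1$, independent of $\alpha\in[\alpha_0,2]$, such that the right side of Eq. (23) is a contraction of the disk $|\Omega+e_0|\le1$ for $s\ge s_1$. Its fixed point $\Omega(\alpha,s)$ is analytic in both arguments and has a positive real part.

If ${\rm Im}\,y>0$, we can return $\theta$ to zero without changing $e(y)$. The operator $A-V(A-y)^{-1}V$ has a nonpositive imaginary part, so ${\rm Im}\,e(y)\le0$. The contraction therefore preserves the closed upper half of the disk, and

$$\gamma(\alpha,s)={\rm Im}\,\Omega(\alpha,s)\ge0.\tag{24}$$

The function $\gamma$ is real-analytic on $[\alpha_0,2]\times[s_1,\infty)$, and the vortex is unstable wherever $\gamma\neq0$. It remains to show that $\gamma$ does not vanish identically. We do this at $\alpha=2$.

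### C. Arbitrary coupling at $\alpha=2$

Rescale $t$ so that $D=-\partial_t^2$ and $V=2\,{\rm sech}^2t$. The next two lemmas prevent an eigenvalue from reaching either boundary of the first quadrant.

**Lemma 2.** *For $s\ge1$, the scaled problem has no real eigenvalue $\Omega\ge0$.*

*Proof.* An eigenfunction would be the restriction to the line $e^{i\vartheta}\mathbb R$ of an even analytic solution $f=(a,b)$ of

$$a''=-q^2a-V(2a+b),\qquad b''=\kappa^2b-V(a+2b),\tag{25}$$

where $q=\sqrt{2s+\Omega-1}>0$ and $\kappa=\sqrt{1+\Omega}\ge1$.

In the variable $e^{-2t}$, the point $t=+\infty$ is a regular singular point. Decay along the ray $\arg t=\vartheta$ forces
$$f=c_1e^{iqt}\left[(1,0)+\dots\right]+c_2e^{-\kappa t}\left[(0,1)+\dots\right].$$
The brackets are power series in $e^{-2t}$ that converge for ${\rm Re}\,t>0$.

On the real axis, the flux ${\rm Im}(a^*a'+b^*b')$ is constant. It vanishes at $t=0$ and tends to $q|c_1|^2$ at infinity, so $c_1=0$.

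It follows that $f(t+i\pi)=e^{-i\pi\kappa}f(t)$ under continuation through the right half-plane. By evenness, $f(t+i\pi)=e^{i\pi\kappa}f(t)$ under continuation through the left half-plane. A circuit around the pole $t=i\pi/2$ of $V$ therefore multiplies $f$ by $e^{\pm2\pi i\kappa}$.

Near this pole, with $\tau=t-i\pi/2$, the singular parts of the equations for $u=a+b$ and $v=a-b$ are $u''=6u/\tau^2$ and $v''=2v/\tau^2$. The pole is thus a regular singular point with the integer exponents $-2,3,-1,2$. All eigenvalues of its monodromy matrix equal $1$. Hence $\kappa$ is an integer, and $f$ is single-valued, with poles of order at most two.

Consequently, $f\cosh^2t$ is entire and even. It is multiplied by $(-1)^\kappa$ under $t\to t+i\pi$, and it is $O(e^{(2-\kappa)|{\rm Re}\,t|})$. Its Laurent series in $e^t$ then leaves only $f=\mathbf c\,{\rm sech}^\kappa t$, with $\kappa=1$ or $2$ and a constant vector $\mathbf c$. The behavior at infinity requires $\mathbf c\propto(0,1)$. So $a\equiv0$, and the first of Eqs. (25) gives $b\equiv0$. ∎

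**Lemma 3.** *Equation (20) has no even eigenfunction with $\Omega=i\gamma$, $\gamma>0$.*

*Proof.* Define $G(y)=Q(L_--y)^{-1}Q$ on even functions, and let ${\rm Re}\,G=(G+G^\dagger)/2$. We first show that

$${\rm Re}\,\langle w,G(y)w\rangle<\tfrac12\|w\|^2\tag{26}$$

for $w\neq0$ and all $y$ in the open first quadrant.

Write $y=1+q^2$, with ${\rm Im}\,q\ge0$. On the half-line, the kernel of $(L_--y)^{-1}$ is

$$-\frac1y\left(\cos qt_<-\tanh t_<\,\frac{\sin qt_<}{q}\right)(\tanh t_>-iq)\,e^{iqt_>},\tag{27}$$

where $t_<$ and $t_>$ are the smaller and larger of the two arguments. Its modulus is at most $(1+t_<)(1+|q|)/|y|$. Hence $G$ is compact and norm-continuous on the closed quadrant away from $y=0$, and it vanishes at infinity. Near $y=0$ it is a bounded function plus $-1/y$ times a nonnegative operator. Thus ${\rm Re}\,G$ is bounded above in the quadrant.

Take real $y>1$, and suppose that $2\,{\rm Re}\,G(y)w=w$ with $w\ne0$. Then $w/Q$ is an even solution of $L_+u=yu$. By Eq. (27), it approaches a multiple of $\cos qt+q\sin qt$ as $t\to+\infty$. But the even solution is
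$${\rm Re}\left[e^{iqt}(3\tanh^2t-3iq\tanh t-1-q^2)\right],$$
which approaches $(2-q^2)\cos qt+3q\sin qt$. The two forms are proportional only if $q(1+q^2)=0$, which is impossible.

So $1/2$ is never an eigenvalue of ${\rm Re}\,G(y)$ for $y>1$. Continuity from $y=+\infty$ gives ${\rm Re}\,G\le1/2$ on $[1,\infty)$. The bound extends to $0<y<1$, where $G$ is self-adjoint and increasing.

On the imaginary axis,

$${\rm Re}\,G(\pm i\gamma)=QL_-(L_-^2+\gamma^2)^{-1}Q\le\sup_{v\perp Q}\frac{\|Qv\|^2}{\langle v,L_-v\rangle}\le\frac12,\tag{28}$$

because $L_+\ge0$ on functions orthogonal to $Q$.

The left side of Eq. (26) is harmonic and bounded above. The maximum principle, which allows the exceptional boundary point $y=0$, now gives the bound. It is strict because the function vanishes at infinity.

For an eigenfunction with $\Omega=i\gamma$, Eq. (20) reads
$$(L_--2s-i\gamma)a=Qw,\qquad (L_-+i\gamma)b=Qw,\qquad w=Q(a+b).$$
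Thus $w\ne0$ and $w=[G(2s+i\gamma)+G(-i\gamma)]w$. Pairing with $w$ and using Eqs. (26) and (28) gives $\|w\|^2<\|w\|^2$, a contradiction. ∎

To prove Theorem 3(b), let $\mathcal I$ be the set of $s\ge1$ for which Eq. (20) has an eigenvalue in the open first quadrant. By Eq. (24) and Lemma 2, $\gamma(2,s)>0$ for $s\ge s_1$, so $\mathcal I$ is nonempty. It is open in $[1,\infty)$ because discrete eigenvalues persist under small perturbations.

The set is also closed. For a nonreal eigenvalue, pair Eqs. (20) with $a$ and $b$ and take imaginary parts. This gives $\|a\|=\|b\|$. The second equation then places $-\Omega$ within the distance $\max V$ of the spectrum of $A$. Eigenvalues in the first quadrant are therefore bounded uniformly in $s$.

Any limit of such eigenvalues is an eigenvalue of the scaled problem in the closed quadrant. By Lemmas 2 and 3, it is not on the boundary. Hence $\mathcal I=[1,\infty)$. Together with Section IV A, this proves (b).

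### D. Continuation to fractional dispersion

The function $\gamma(\alpha,s_1)$ is analytic on $[\alpha_0,2]$ and positive at $\alpha=2$. Its zero set $Z$ is therefore finite. For $\alpha\notin Z$, the analytic function $\gamma(\alpha,\cdot)$ is not identically zero, so its zeros are isolated. This proves (c).

At $\alpha=2$, there is an unstable discrete eigenvalue for each $s$ in the compact interval $[2/3,s_1]$. These eigenvalues persist under small changes of $\alpha$ and $s$. The whole interval thus remains unstable for $\alpha$ close to $2$, and such $\alpha$ lie outside $Z$. Combining this with (a) and (c) proves (d). ∎

All the unstable modes have $a+b\ne0$, so they make the three power profiles $|U_j|^2$ unequal. The winding number does not protect the vortex against this breaking of symmetry. The growth rate (24) tends to zero as $s\to\infty$, so the vortex may still look stable over a finite propagation distance.

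Equation (21) also governs antisymmetric solitons in the dual-core coupler, with $s=2\lambda/\omega$, whose instability at $\alpha=2$ was studied in Ref. [25]. Theorem 3 applies to them unchanged. At $\alpha=2$, with $s$ equal to the squared transverse wavenumber, Eq. (21) is the problem of Refs. [13–15]. Part (b) therefore proves that the line soliton of the hyperbolic NLS equation is linearly unstable at every nonzero transverse wavenumber.

## V. CONCLUSION

We have proved that the GS of the tri-core fractional waveguide undergoes a single, first-order SSB transition for every LI in $(1,2]$. It occurs at $\lambda=g_*k_0E^p$, with $g_*$ enclosed by Eqs. (8) and (14). Every asymmetric GS has two equal weak components and one strong component carrying more than half of the energy. The symmetric soliton loses stability at a strictly smaller coupling, in a transcritical bifurcation. The ratio of the two thresholds grows exponentially in $1/(\alpha-1)$. These results replace the supercritical scenario of Ref. [10].

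The vortex solitons are linearly unstable at weak coupling, and at every coupling for $\alpha=2$. They have no stability region of positive area at strong coupling, or at any coupling when $\alpha$ is close to $2$.

Several questions remain open. When $\alpha$ is far from $2$, our vortex results do not cover the interval $2/3\le s<s_1$. We have not excluded the exceptional parameter values in Theorem 3(c,d), nor proved that the asymmetric GS is unique up to symmetries. It would also be of interest to extend the bounds (14) to planar arrays and to moving solitons.
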